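\documentclass[12pt, letterpaper]{article}

\usepackage{fullpage}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\Lie}{\mathfrak{L}}
\newcommand{\Fr}{\mathcal{F}}
\newcommand{\Ten}{\mathsf{T}}
\newcommand{\Gal}{\operatorname{Gal}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{Towers of Bounded Root Discriminant\\ with No Finitely Ramified Subtower}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct infinite extensions of $\Q$ of bounded root discriminant whose Galois closure contains no infinite extension ramified at only finitely many primes. In particular, neither such a field nor its Galois closure contains an infinite class field tower, or any infinite Galois extension of a number field with bounded root discriminant. The result is motivated by a question of Leshin.
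\end{abstract}

\section{Introduction}\label{intro}

For a number field $K$, let $d_K$ be the absolute value of its discriminant and let $rd(K)=d_K^{1/[K:\Q]}$ be its root discriminant. For an arbitrary algebraic extension $L/\Q$, let $rd(L)$ be the supremum of $rd(K)$ over the number fields $K\subseteq L$, and let $\widetilde{L}$ be the Galois closure of $L/\Q$. If $\Sigma$ is a finite set of rational primes, $\Q_\Sigma$ denotes the maximal extension of $\Q$ unramified at the finite primes outside $\Sigma$. We call $L$ \emph{finitely ramified} if it lies in some $\Q_\Sigma$.

The first infinite extensions with $rd(L)<\infty$ were the class field towers of Golod and Shafarevich \cite{GS}. Hajir and Maire added tamely ramified towers \cite{HM1} and towers with wild ramification of bounded depth \cite{HM2}, and with Ramakrishna they showed how to cut such towers by imposing local conditions \cite{HMR}. All these fields are finitely ramified, and for Galois extensions this is unavoidable. Indeed, a prime $q$ that ramifies in a Galois extension of $\Q$ contributes at least $\sqrt{q}$ to the root discriminant, and a similar bound holds over any base.

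Leshin \cite{Le} proved that a number field has only finitely many solvable extensions of given derived length and bounded root discriminant. He asked how infinite families of bounded root discriminant can arise, and in particular whether an infinite extension of bounded root discriminant has to contain an infinite class field tower \cite[\S4]{Le}. Once non-Galois extensions are allowed, there is a more basic question. Does such an extension, or at least its Galois closure, have to contain \emph{some} infinite finitely ramified field? If it did, every tower of bounded root discriminant would have its origin in one of the groups $\Gal(\Q_\Sigma/\Q)$. Our main theorem shows that it need not.

\begin{theorem}\label{main}
Let $p$ be an odd prime. There is a real number $N_p$ and an infinite extension $L/\Q$ with $rd(L)\leq N_p$ such that
\begin{align*}
[\widetilde{L}\cap \Q_\Sigma:\Q]<\infty \qquad \text{for every finite set of primes } \Sigma .
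\end{align*}
The field $\widetilde{L}$ is a totally real, tamely ramified pro-$p$ extension of $\Q$ in which infinitely many primes split completely. One may take $N_3=1322420$.
\end{theorem}

\begin{remark}\mbox{}
\begin{itemize}
\item The conclusion is much stronger than the ramification of infinitely many primes in $L$. It excludes every field obtained by enlarging an infinite finitely ramified tower. Consequences over an arbitrary base field are given in Corollary \ref{cor}.
\item The closest earlier result we know is \cite[Theorem E]{JT}, in which Jha and Thangadurai construct a field of bounded root discriminant whose Galois closure has unbounded root discriminant. Their field is finitely ramified. For function fields, Duursma, Poonen and Zieve \cite{DPZ} constructed everywhere ramified towers with bounded ratio of genus to degree.
\item The idea of ramifying at only a small proportion of the primes above a given prime is not new; see \cite{DPZ, JT}. We take from \cite{HMR} the idea of splitting primes whose Frobenius elements lie deep in a filtration, and from Ershov and Jaikin-Zapirain \cite{EJ} the use of weighted presentations that pass to open subgroups. The arithmetic input is due to Labute \cite{La} and Schmidt \cite{Sch}.
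\end{itemize}
\end{remark}

The field $L$ is built by passing through infinitely many finitely ramified towers and keeping only a finite part of each. High up in one tower we allow ramification at three new primes of degree one, which changes the root discriminant very little. The Galois group then acquires a strictly larger rate of growth. We use the surplus to split enough primes that only a finite part of the old tower survives. The main point is to do this while keeping \emph{equality} in the Golod--Shafarevich inequality, because that equality is what allows the next three primes to ramify.

\section{Filtered Groups and Restricted Ramification}\label{sec2}

From now on $p$ is a fixed odd prime and $\F=\F_p$. Subgroups of profinite groups are closed, and generation is meant topologically.

A \emph{filtration} of a pro-$p$ group $G$ is a chain of open normal subgroups $G=G_1\supseteq G_2\supseteq\cdots$ with trivial intersection such that $[G_i,G_j]\subseteq G_{i+j}$ and $G_i^p\subseteq G_{pi}$. An element $g\in G_i\setminus G_{i+1}$ has \emph{degree} $i$. Its \emph{initial form} $\bar g$ is its class in the graded restricted Lie algebra $\Lie(G)=\bigoplus_i G_i/G_{i+1}$. The restricted enveloping algebra $U(G)$ of $\Lie(G)$ is the graded algebra associated with the corresponding filtration of $\F[[G]]$.

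If $X$ is a finite set whose elements are assigned positive integral degrees, the free pro-$p$ group $\Fr(X)$ has a smallest filtration compatible with these degrees, and $U(\Fr(X))=\F\langle X\rangle$. See \cite{Laz, Er, EJ} for these facts.

We write $h_A(t)$ for the Hilbert series of a graded vector space $A$. Homogeneous elements of a restricted Lie algebra are called \emph{free} if they freely generate a free associative subalgebra of its restricted enveloping algebra.

Let $R$ be a finite family of nontrivial elements of $\Fr(X)$, and put
\begin{align*}
P(t)=1-\sum_{x\in X}t^{\deg x}+\sum_{r\in R}t^{\deg r}.
\end{align*}
The presentation $\langle X\mid R\rangle$ is \emph{strongly free} if $A=\F\langle X\rangle/(\bar r:r\in R)$ has Hilbert series $1/P$. We do not require the presentation to be minimal. A filtered group is \emph{tight} if it has a strongly free presentation and its filtration is the image of that of $\Fr(X)$.

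Part (a) of the next lemma is the basic fact in the theory of mild groups \cite{La}. We include the proof because our presentations need not be minimal.

\begin{lemma}\label{tight}
Let $G$ be tight, with $A$ and $P$ as above.
\begin{itemize}
\item[(a)] We have $U(G)=A$. The group $G$ has cohomological dimension at most $2$ and Euler characteristic $\chi(G)=P(1)$.
\item[(b)] Every open subgroup $H$ of $G$, filtered by the groups $H\cap G_i$, is tight, and $\chi(H)=[G:H]\chi(G)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The algebra $U(G)$ is a quotient of $A$. The weighted Golod--Shafarevich inequality \cite{Ko, Er} says that $h_{U(G)}P/(1-t)\geq 1/(1-t)$ coefficientwise. Multiplying by $h_A=1/P$, whose coefficients are nonnegative, gives $h_{U(G)}/(1-t)\geq h_A/(1-t)$. Hence $U(G)=A$.

The standard complex of graded modules
\begin{align}
0\to A^R\to A^X\to A\to \F\to 0 \label{res}
\end{align}
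is always exact except possibly at $A^R$, and $h_AP=1$ makes it exact there too. It is the graded complex associated with the Fox complex
\begin{align*}
0\to\F[[G]]^R\to \F[[G]]^X\to\F[[G]]\to\F\to0 .
\end{align*}
So the Fox complex is exact, which proves the remaining assertions.

(b) The subalgebra $\Lie(H)$ has finite codimension in $\Lie(G)$. By the Poincar\'e--Birkhoff--Witt theorem (PBW), $A$ is a graded free $U(H)$-module of finite rank. Thus \eqref{res} is a finite free resolution of length $2$ over $U(H)$, and the minimal resolution has the same properties. It follows that $U(H)$ has a finite minimal homogeneous presentation $\F\langle Y\rangle/(Q)$, and that
\begin{align*}
h_{U(H)}=\Big(1-\sum_{y\in Y}t^{\deg y}+\sum_{f\in Q}t^{\deg f}\Big)^{-1}.
\end{align*}
Since $U(H)$ is a restricted enveloping algebra, we may choose $Y$ in $\Lie(H)$ and $Q$ in the free restricted Lie algebra on $Y$.

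Lift $Y$ to $H$. The resulting map $\Fr(Y)\to H$ is onto on graded Lie algebras, hence on each term of the filtration. Each $f\in Q$ is therefore the initial form of an element $r_f$ of its kernel. The presentation $\langle Y\mid r_f\rangle$ is strongly free. By (a), the map from the group it defines to $H$ is an isomorphism on graded Lie algebras, so it is an isomorphism of filtered groups. The last assertion is the multiplicativity of the Euler characteristic.
\end{proof}

The next lemma contains all the algebra in the construction. In the application, the $\tau_i$ generate inertia groups and the $\xi_i$ are initial forms of Frobenius elements.

\begin{lemma}\label{alg}
Let $H$ be tight, put $U=U(H)$, and write $h_U=1/P$. Let $\xi_1,\xi_2,\xi_3\in\Lie(H)$ be free, of degrees $d_1,d_2,d_3$. Let $U^+$ be obtained from $U$ by adjoining generators $\tau_1,\tau_2,\tau_3$ of degree $w\geq1$, subject only to the relations $[\xi_i,\tau_i]=0$. Put $e_i=t^w(1-t^{d_i})$. Let $V\subseteq U^+$ be the span of the brackets
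\begin{align*}
[a_1,[a_2,\ldots,[a_j,\tau_3]\ldots]],\qquad j\geq 0,\quad a_1,\ldots,a_j\in\Lie(H)\cup\{\tau_1\},
\end{align*}
and for $v\in V$ put $z(v)=[\tau_2,[\tau_1,v]]$.
\begin{itemize}
\item[(a)] We have $h_{U^+}=1/(P-e_1-e_2-e_3)$ and $h_V=e_3/(P-e_1)$.
\item[(b)] If $v_1,\ldots,v_\nu\in V$ are linearly independent of degree $m-2w$, then the $z(v_l)$ are nonzero, and $U^+/(z(v_1),\ldots,z(v_\nu))$ has Hilbert series
\begin{align*}
1/(P-e_1-e_2-e_3+\nu t^m).
\end{align*}
The images of $\tau_2$ and $[\tau_1,\tau_2]$ in this quotient are free.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For a graded $U$-module $M$, let $\Ten(M)$ be its tensor algebra. The smash product $\Ten(M)\#U$ has underlying space $\Ten(M)\otimes U$. It is the algebra generated by $M$ and $U$ subject to $[\lambda,a]=\lambda\cdot a$ for $\lambda\in\Lie(H)$ and $a\in M$.

Let $M_1=U/U\xi_1$, with its generator denoted by $\tau_1$ and placed in degree $w$. Comparing universal properties shows that $B=\Ten(M_1)\#U$ is the algebra obtained from $U$ by adjoining $\tau_1$ subject to $[\xi_1,\tau_1]=0$. By PBW, $U$ is free over the polynomial ring $\F[\xi_1]$. Hence $h_{M_1}=e_1/P$ and
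\begin{align*}
h_B=\frac{1}{1-e_1/P}\cdot\frac1P=\frac{1}{P-e_1}.
\end{align*}
The algebra $B$ is again a restricted enveloping algebra, and it is free over $\F[\xi_2]$ and over $\F[\xi_3]$. For $i=2,3$ let $M_i=B/B\xi_i$, with generator $\tau_i$ in degree $w$. In the same way,
\begin{align*}
U^+=\Ten(M_2\oplus M_3)\#B,\qquad h_{M_i}=\frac{e_i}{P-e_1}.
\end{align*}
Since $V=M_3$, this proves (a).

(b) We first show that the elements $\tau_1\cdot v_l$ of $M_3$ are linearly independent over $\F[\xi_2]$. We have $M_3=\Ten(M_1)\otimes (U/U\xi_3)$ up to a shift of degree, so the action map $M_1\otimes M_3\to M_3$ is injective. Under this map $\xi_2^j\cdot(\tau_1\cdot v)$ is the image of
\begin{align*}
\sum_{i=0}^{j}\binom{j}{i}(\xi_2^i\cdot\tau_1)\otimes(\xi_2^{j-i}\cdot v).
\end{align*}
The elements $\xi_2^{p^a}$ and $\xi_1^{p^a}$, for $a\geq0$, are linearly independent in $\Lie(H)$. By PBW, the $\xi_2^i\cdot \tau_1$ are therefore linearly independent in $M_1$. Suppose that $\sum_{j,l}c_{jl}\,\xi_2^j\cdot(\tau_1\cdot v_l)=0$ is a nontrivial relation, and let $j$ be the largest index that occurs. The coefficient of $\xi_2^j\cdot\tau_1$ gives $\sum_l c_{jl}v_l=0$, a contradiction.

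The tensor identity for the Hopf subalgebra $\F[\xi_2]\subseteq B$ is an isomorphism of $B$-modules
\begin{align*}
B\otimes_{\F[\xi_2]}M_3\longrightarrow M_2\otimes M_3,\qquad 1\otimes v\longmapsto \tau_2\otimes v .
\end{align*}
As $B$ is free over $\F[\xi_2]$, the elements $\tau_2\otimes(\tau_1\cdot v_l)$ are linearly independent over $B$. The bracket embeds $M_2\otimes M_3$ in $\Ten(M_2\oplus M_3)$ as a $B$-module. Hence the $z(v_l)$ form a basis of a free $B$-submodule $Z\subseteq[M_2,M_3]$, and $h_Z=\nu t^m h_B$. The quotient in the statement is
\begin{align*}
\big(\Ten(M_2\oplus M_3)/(Z)\big)\#B .
\end{align*}

Choose ordered homogeneous bases $\{a_i\}$ of $M_2$ and $\{b_j\}$ of $M_3$, with every $a_i$ larger than every $b_j$. Order the words of each degree lexicographically. By Gaussian elimination, $Z$ has a homogeneous basis whose leading words are distinct and of the form $a_ib_j$. Such words cannot overlap. Anick's criterion \cite{An} then gives $1/(1-h_{M_2}-h_{M_3}+h_Z)$ for the Hilbert series of $\Ten(M_2\oplus M_3)/(Z)$. (There are infinitely many letters and relations, but only finitely many in each degree.) Multiplying by $h_B$ gives the stated series.

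Finally, sending $M_3$ to zero maps $\Ten(M_2\oplus M_3)/(Z)$ onto $\Ten(M_2)$. The elements $\tau_2$ and $\tau_1\cdot\tau_2$ are linearly independent in $M_2$, so their images in the quotient are free.
\end{proof}

We now state the two arithmetic results we need. Let $F$ be a totally real number field, $S$ a finite set of primes of $F$ of norm $\equiv1\pmod p$, and $T$ a finite set of rational primes, none of them below $S$. Let $F_S^T$ be the maximal pro-$p$ extension of $F$ that is unramified outside $S$ and in which every prime above $T$ splits completely.

\begin{theorem}[Labute \cite{La}]\label{labute}
There is a set $S_0$ of four primes $\equiv 1\pmod p$ such that $\Gal(\Q_{S_0}^{\emptyset}/\Q)$ has a strongly free presentation with generators $x_1,\ldots,x_4$ of degree $1$ and four relations. The initial forms of the relations are linear combinations of the $[x_i,x_j]$ with $\{i,j\}\neq\{1,3\}$. For $p=3$ one may take $S_0=\{7,19,61,163\}$.
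\end{theorem}

These are Labute's non-singular circular sets of four primes. Sending $x_2$ and $x_4$ to zero shows that $x_1$ and $x_3$ are free.

\begin{theorem}[Schmidt \cite{Sch}]\label{schmidt}
Suppose that the primes in $T$ split completely in $F$, and that $H=\Gal(F_S^T/F)$ has cohomological dimension at most $2$ and
\begin{align*}
\chi(H)=[F:\Q](1+|T|).
\end{align*}
Let $\q_1,\ldots,\q_s$ be distinct primes of norm $\equiv1\pmod p$, not in $S$ and not above $T$, with infinite decomposition groups $D_1,\ldots,D_s\subseteq H$. Put $S^+=S\cup\{\q_1,\ldots,\q_s\}$. Then $J=\Gal(F_{S^+}^T/F_S^T)$ is a free pro-$p$ group, and the map
\begin{align*}
\bigoplus_{i=1}^s\F[[H/D_i]]\longrightarrow J/J^p[J,J]
\end{align*}
defined by generators of the inertia groups is an isomorphism.
\end{theorem}

Schmidt states the hypothesis as the $K(\pi,1)$ property of the curve $\operatorname{Spec}O_F\setminus S$ marked at the primes above $T$, and the conclusion as the assertion that $J$ is the free product of its inertia groups. Our hypothesis implies his, by the computations in \cite{Sch}. The $\F$-cohomology of the marked curve vanishes above degree $2$ and has Euler characteristic $[F:\Q](1+|T|)$. The natural map to it from $H^i(H,\F)$ is bijective for $i\leq1$ and injective for $i=2$, so under our hypothesis it is bijective for all $i$.

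\section{Proof of Theorem \ref{main}}

A \emph{stage} is a triple $(F,S,T)$ as above, together with a filtration of $G=\Gal(F_S^T/F)$, such that:
\begin{itemize}
\item[(i)] $\widetilde F/\Q$ is a tamely ramified $p$-extension, every prime of $F$ ramified over $\Q$ is in $S$, and every prime in $T$ splits completely in $F$;
\item[(ii)] $G$ is tight and $\chi(G)=[F:\Q](1+|T|)$;
\item[(iii)] $\Lie(G)$ contains two free elements.
\end{itemize}
The \emph{cost} of the stage is
\begin{align*}
c(F,S)=\sum_{\q\in S}\frac{[F_\q:\Q_q]}{[F:\Q]}\log q,
\end{align*}
where $q$ is the rational prime below $\q$. A tamely ramified prime with ramification index $e$ and residue degree $f$ contributes $q^{(e-1)f}$ to $d_F$. So (i) gives
\begin{align}
\log rd(F)\leq c(F,S). \label{cost}
\end{align}
The cost is unchanged when $F$ is replaced by a finite extension and $S$ by the set of primes above it. By Theorem \ref{labute}, $(\Q,S_0,\emptyset)$ is a stage. Most of the work lies in passing from one stage to the next.

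\begin{lemma}\label{step}
Let $(F_0,S_0',T_0)$ be a stage and put $E=(F_0)_{S_0'}^{T_0}$. Let $\epsilon>0$, and let $\Sigma$ be a finite set of rational primes. There is a stage $(F,S^+,T')$, and there are primes $q_1,q_2,q_3\notin\Sigma$, such that:
\begin{itemize}
\item[(a)] $F_0\subseteq F\subseteq E$ and $T_0\subseteq T'$, with $F\neq F_0$ and $T'\neq T_0$;
\item[(b)] $c(F,S^+)\leq c(F_0,S_0')+\epsilon$, and each prime of $S^+$ lies above $S_0'$ or above some $q_i$;
\item[(c)] with $E'=F_{S^+}^{T'}$, the largest subfield of $\widetilde{E'}$ unramified at $q_1,q_2,q_3$ is a number field contained in $\widetilde{E}$.
\end{itemize}
\end{lemma}

\begin{proof}
We proceed in four steps.

\vspace{10pt}\noindent\textbf{Step I:}\enspace The field $F$ and the three new primes.

Put $G=\Gal(E/F_0)$, and let $\alpha,\beta\in\Lie(G)$ be free. Then the four elements $\xi_i=\operatorname{ad}(\alpha)^{i-1}\beta$, $1\leq i\leq4$, are free. Write $d_i=\deg\xi_i$.

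The fields $E$ and $F_0(\mu_p)$ are linearly disjoint over $F_0$. By the Chebotarev density theorem, there are primes $\mathfrak{Q}_1,\mathfrak{Q}_2,\mathfrak{Q}_3$ of $E$ with the following properties. They lie above distinct rational primes $q_i\equiv1\pmod p$, which are outside $\Sigma\cup T_0$ and not below $S_0'$. The prime of $F_0$ below $\mathfrak{Q}_i$ has degree one. The Frobenius element $\sigma_i\in G$ of $\mathfrak{Q}_i$ has initial form $\xi_i$. In particular $\sigma_i$ has infinite order, and $q_i$ is unramified in $\widetilde E$.

Let $D$ be the subgroup generated by $\sigma_1,\sigma_2,\sigma_3$. The map onto $D$ from the free pro-$p$ group on generators of degrees $d_1,d_2,d_3$ induces an injection of graded Lie algebras into $\Lie(G)$, so it preserves degrees. Hence the initial form of every nontrivial element of $D$ lies in the restricted subalgebra generated by $\xi_1,\xi_2,\xi_3$. The elements $\xi_4^{p^a}$ show that this subalgebra has infinite codimension. Thus $D$ has infinite index in $G$.

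We can therefore choose a proper open subgroup $H\supseteq D$ whose fixed field $F$ has degree
\begin{align*}
n=[F:\Q]\geq \epsilon^{-1}\log(q_1q_2q_3).
\end{align*}
The prime $\q_i$ of $F$ below $\mathfrak{Q}_i$ has local degree one over $\Q$, because $\sigma_i\in H$. Let $S$ be the set of primes of $F$ above $S_0'$, and put $S^+=S\cup\{\q_1,\q_2,\q_3\}$. Then (b) holds.

We have $F_S^{T_0}=E$. By Lemma \ref{tight}, $H$ is tight and $\chi(H)=n(1+|T_0|)$. Fix a strongly free presentation $\langle X\mid R\rangle$ of the filtered group $H$, with polynomial $P$.

\vspace{10pt}\noindent\textbf{Step II:}\enspace The Galois group with ramification at the new primes.

Put $E^+=F_{S^+}^{T_0}$, $H^+=\Gal(E^+/F)$ and $J=\Gal(E^+/E)$. For each $i$ choose a prime of $E^+$ above $\mathfrak{Q}_i$, a generator $\tau_i$ of its inertia group, and a Frobenius element $\sigma_i^+$. Lifting $X$ to $H^+$ gives a surjection
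\begin{align*}
\Fr(X\cup\{\tau_1,\tau_2,\tau_3\})\longrightarrow H^+,
\end{align*}
which maps the normal closure $\mathcal{J}$ of the $\tau_i$ onto $J$.

For $r\in R$ choose $j_r\in\mathcal{J}$ such that $rj_r$ maps to $1$. Choose a preimage $s_i$ of $\sigma_i^+$ that is the product of an element of $\Fr(X)$ of degree $d_i$ and an element of $\mathcal{J}$. We claim that
\begin{align}
H^+=\big\langle X,\tau_1,\tau_2,\tau_3 \;\big|\; rj_r\ (r\in R),\quad s_i\tau_is_i^{-1}\tau_i^{-q_i}\ (i=1,2,3)\big\rangle. \label{pres}
\end{align}
The group on the right maps onto $H^+$. If $J'$ is the normal closure of the $\tau_i$ in it, its quotient by $J'$ is $H$. The Frattini quotient of $J'$ is generated as an $H$-module by the $\tau_i$, and $\sigma_i$ fixes the class of $\tau_i$. It is therefore a quotient of $\bigoplus_i\F[[H/\langle\sigma_i\rangle]]$. By Theorem \ref{schmidt}, the surjection $J'\to J$ is an isomorphism on Frattini quotients, and $J$ is free. Hence $J'\to J$ is an isomorphism, and \eqref{pres} follows.

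Give the $\tau_i$ a degree $w$ larger than every $d_i$ and every $\deg r$. Nontrivial elements of $\mathcal J$ have degree at least $w$, and $\tau_i^{q_i-1}$ has degree at least $pw>w+d_i$. The relations in \eqref{pres} therefore have initial forms $\bar r$ and $[\bar s_i,\tau_i]$, where $\bar s_i\in\F\langle X\rangle$ lifts $\xi_i$. These forms define the algebra $U^+$ of Lemma \ref{alg}. By part (a) of that lemma, \eqref{pres} is strongly free. So $H^+$ is tight, with $U(H^+)=U^+$ and polynomial $P-e_1-e_2-e_3$.

We record two properties of this filtration. First, $H^+_i$ maps onto $H_i$ for every $i$. Second, for each nonzero homogeneous $v\in V$, the element $z(v)$ is the initial form of an element of $J$, since it is a linear combination of iterated brackets involving $\tau_3$.

\vspace{10pt}\noindent\textbf{Step III:}\enspace The Galois closure.

Put $\Gamma^+=\Gal(\widetilde{E^+}/\Q)$, $\Gamma=\Gal(\widetilde{E}/\Q)$ and $\Delta=\Gal(\widetilde{E^+}/\widetilde E)$. Both $\Gamma^+$ and $\Gamma$ are finitely generated pro-$p$ groups, as the fields are finitely ramified. Choose $\gamma_1,\ldots,\gamma_n\in\Gamma^+$ inducing the $n$ embeddings of $F$. An element $g\in\Gamma^+$ that fixes $\widetilde F$ is determined by its \emph{coordinates}
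\begin{align*}
g^{(j)}=(\gamma_j^{-1}g\gamma_j)|_{E^+}\in H^+,\qquad 1\leq j\leq n.
\end{align*}
In the same way an element of $\Gamma$ fixing $\widetilde F$ has coordinates in $H$. Taking coordinates embeds $\Delta$ in $J^n$. We claim that
\begin{align}
\Delta=J^n,\quad\text{and $\Delta$ is generated by the inertia groups above $q_1,q_2,q_3$.} \label{delta}
\end{align}

Let $\mathfrak{Q}$ be a prime of $\widetilde{E^+}$ above $q_i$. Its inertia group lies in $\Delta$. The $j$th coordinate of this group is the inertia group in $H^+$ of the prime below $\gamma_j^{-1}\mathfrak{Q}$, which is trivial unless $\gamma_j^{-1}\mathfrak{Q}$ lies above $\q_i$. The number of such $j$ is $[F_{\q_i}:\Q_{q_i}]=1$. So each of these inertia groups is supported in a single coordinate.

Now fix $j$, and let $\gamma_j^{-1}\mathfrak{Q}$ run over all primes above $\q_1,\q_2,\q_3$. The corresponding inertia groups generate the $j$th factor $J$. This proves \eqref{delta}.

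\vspace{10pt}\noindent\textbf{Step IV:}\enspace Splitting primes to remove the old tower.

For $m\geq1$, let $C_m\subseteq\Gamma$ be the subgroup fixing the Galois closure of the fixed field of $H_{m+1}$. It is open and normal, and consists of the elements that fix $\widetilde F$ and have all their coordinates in $H_{m+1}$. Hence
\begin{align}
\log_p[\Gamma:C_m]\leq \log_p[\widetilde F:\Q]+n\sum_{i\leq m}\dim U(H)_i . \label{index}
\end{align}

Suppose $\Gamma$ has $d$ generators. Then $C_m$ is generated as a normal subgroup by
\begin{align*}
b_m=d\,(1+\log_p[\Gamma:C_m])
\end{align*}
elements. To see this, descend from $\Gamma$ to $C_m$ through normal subgroups, by steps $C\supset C'$ of index $p$. If $g_1,\ldots,g_b$ normally generate $C$, we may assume that $g_2,\ldots,g_b\in C'$. These, together with $g_1^p$ and the commutators of $g_1$ with the $d$ generators, normally generate $C'$. So each step adds at most $d$ elements.

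We now compare rates of growth. Let $\rho$ be the radius of convergence of $h_{U(H)}=1/P$. As $U(H)$ is infinite-dimensional, $0<\rho\leq1$, and $P(\rho)=0$ by Pringsheim's theorem. Since $P(1)=\chi(H)>0$, we have $\rho<1$. By \eqref{index}, the series $\sum b_mt^m$ converges for $|t|<\rho$.

On the other hand, $P-e_1$ equals $1$ at $t=0$ and is negative at $t=\rho$. So $h_V=e_3/(P-e_1)$ has a pole in the interval $(0,\rho)$. Consequently there is an $m$ with
\begin{align*}
\dim V_{m-2w}\geq n\,b_m .
\end{align*}
Fix this $m$ and write $b=b_m$. Choose linearly independent elements $v_{lj}\in V_{m-2w}$, for $1\leq l\leq b$ and $1\leq j\leq n$.

We claim that there are $y_1,\ldots,y_b\in\Gamma^+$ such that:
\begin{itemize}
\item[(A)] $y_l$ fixes $\widetilde F$, and $y_l^{(j)}$ has degree $m$ and initial form $z(v_{lj})$;
\item[(B)] the images of the $y_l$ in $\Gamma$ generate $C_m$ as a normal subgroup.
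\end{itemize}
Let $g_1,\ldots,g_b$ be normal generators of $C_m$. By Step II, we can lift $g_l^{(j)}$ to some $u_{lj}\in H^+_{m+1}$, and choose $z_{lj}\in J$ with initial form $z(v_{lj})$. By \eqref{delta}, $g_l$ has a lift $y_l\in\Gamma^+$ with coordinates $z_{lj}u_{lj}$. These lifts satisfy (A) and (B).

Both conditions are open, because $H^+_{m+1}$ is open in $H^+$ and the Frattini subgroup of $C_m$ is open in $\Gamma$. By the Chebotarev density theorem, we may therefore assume that the $y_l$ are Frobenius elements above distinct rational primes $t_1,\ldots,t_b$, which are not in $T_0$ and not below $S^+$. Put $T'=T_0\cup\{t_1,\ldots,t_b\}$. Then (a) holds.

Each $t_l$ splits completely in $F$, and the $y_l^{(j)}$ are Frobenius elements for the $n$ primes of $F$ above it. Thus $\Gal(E'/F)$ is the quotient of $H^+$ by the normal closure of the $nb$ elements $y_l^{(j)}$. Lift these to elements of degree $m$ of the free group, and add them to the relations in \eqref{pres}.

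By (A) and Lemma \ref{alg}(b), the resulting presentation is strongly free, with polynomial $P-e_1-e_2-e_3+nb\,t^m$, and its graded Lie algebra contains two free elements. The value of this polynomial at $t=1$ is
\begin{align*}
n(1+|T_0|)+nb=n(1+|T'|).
\end{align*}
Condition (i) is clear, so $(F,S^+,T')$ is a stage.

It remains to prove (c). Let $M$ be the largest subfield of $\widetilde{E'}$ unramified at $q_1,q_2,q_3$. It is Galois over $\Q$, and $M\subseteq\widetilde E$ by \eqref{delta}. The primes $t_l$ split completely in $E'$, hence in $\widetilde{E'}$, so $M$ is fixed by all conjugates of the $y_l$. By (B), $M$ is fixed by the open subgroup $C_m$. Therefore $M$ is a number field.
\end{proof}

We can now complete the proof of the theorem. Fix $\epsilon>0$. Starting from $(F_0,S_0,T_0)=(\Q,S_0,\emptyset)$, apply Lemma \ref{step} repeatedly to obtain stages $(F_k,S_k,T_k)$. At the $k$th step, allow the cost to increase by $2^{-k}\epsilon$, and require the three new primes to be different from all those used before. Put
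\begin{align*}
E_k=(F_k)_{S_k}^{T_k},\qquad L=\bigcup_k F_k .
\end{align*}
The fields $F_k$ increase strictly, so $L/\Q$ is infinite. By \eqref{cost},
\begin{align*}
rd(L)\leq e^{\epsilon}\prod_{q\in S_0}q .
\end{align*}
Since $7\cdot19\cdot61\cdot163=1322419$, a small enough $\epsilon$ gives the stated value of $N_3$.

By (i), $\widetilde L/\Q$ is a tamely ramified pro-$p$ extension, and it is totally real because $p$ is odd. Every prime in the infinite set $\bigcup_k T_k$ splits completely in it.

Finally, let $\Sigma$ be a finite set of primes. Choose $k\geq1$ such that the primes introduced at step $k$ and at all later steps lie outside $\Sigma$. By Lemma \ref{step}(c), for each $j\geq k$ the field $\widetilde{E_j}\cap\Q_\Sigma$ is a number field contained in $\widetilde{E_{j-1}}$. Hence, for all $j\geq k$,
\begin{align*}
\widetilde{F_j}\cap\Q_\Sigma\ \subseteq\ \widetilde{E_j}\cap\Q_\Sigma\ \subseteq\ \widetilde{E_k}\cap\Q_\Sigma .
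\end{align*}
Taking the union over $j$ shows that $\widetilde L\cap\Q_\Sigma$ lies in the number field $\widetilde{E_k}\cap\Q_\Sigma$. \qed

\begin{corollary}\label{cor}
Let $p$ and $N_p$ be as in Theorem \ref{main}.
\begin{itemize}
\item[(a)] Every number field $K$ has an infinite extension $L'$ with $rd(L')\leq N_p\,rd(K)$ such that $\widetilde{L'}$ contains no infinite finitely ramified field. In particular, $\widetilde{L'}$ contains no infinite unramified extension of any number field, and the Galois closure of every infinite subfield of $L'$ has unbounded root discriminant.
\item[(b)] The field $L$ in Theorem \ref{main} can be chosen so that all its proper subfields are number fields.
\item[(c)] There are $2^{\aleph_0}$ fields $L$ as in Theorem \ref{main} whose Galois closures intersect pairwise in number fields.
\end{itemize}
\end{corollary}

\begin{proof}
(a) Take $L'=KL$. The root discriminant of a compositum is at most the product of the root discriminants. If $\Sigma$ contains the primes ramified in $K$, then $\widetilde{K}\widetilde{L}\cap\Q_\Sigma=\widetilde K(\widetilde L\cap\Q_\Sigma)$ is a number field. The last assertions follow because unramified extensions of number fields are finitely ramified, as are Galois extensions of bounded root discriminant.

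(b) Every infinite subfield of $L$ contains a field of degree $p^a$ for each $a$. By Hermite's theorem, $L$ has only finitely many subfields of that degree. So the intersection of a chain of infinite subfields of $L$ is infinite. By Zorn's lemma $L$ has a minimal infinite subfield, and this subfield inherits all the properties in Theorem \ref{main}.

(c) Apply Lemma \ref{step} twice to each stage, always with primes $q_i$ not used before. This gives a binary tree of stages, and each infinite branch gives a field as in Theorem \ref{main}. For two different branches, only finitely many primes ramify in both fields. The intersection of their Galois closures is thus finitely ramified, and so is a number field.
\end{proof}

\section{Further Questions}

Theorem \ref{main} concerns the subfields of one tower and of its Galois closure. It does not decide Leshin's question about the whole set $Z_{N,K}$ of finite extensions of $K$ with root discriminant at most $N$, namely whether this set contains an infinite class field tower whenever it is infinite. Nor does it address his questions about unramified extensions, which are finitely ramified by definition.

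Each layer of our tower lies in an auxiliary finitely ramified tower of almost the same root discriminant. Is this always so? That is, given an infinite extension $L$ with $rd(L)<N$, must there be an infinite finitely ramified extension with root discriminant less than $N$?

The constant $N_3$ is far larger than the best known root discriminants of totally real towers \cite{HMR}. Those towers need only the Golod--Shafarevich inequality, whereas we use equality, through Theorem \ref{schmidt}, to make the three chosen primes ramify. It would be interesting to know whether the inequality alone is enough.

\end{document}
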